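\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=65pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\True}{\mathbf{T}}
\newcommand{\False}{\mathbf{F}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tI}{\mathsf{1}}
\newcommand{\Terms}{\mathit{Terms}}
\newcommand{\thunk}[1]{\mathsf{thunk}(#1)}
\newcommand{\force}[1]{\mathsf{force}(#1)}
\newcommand{\ret}[1]{\mathsf{return}(#1)}
\newcommand{\fix}[1]{\mathsf{fix}(#1)}
\newcommand{\tto}{\;\mathsf{to}\;}
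\newcommand{\op}{\mathsf{op}}
\newcommand{\clash}{\mathsf{clash}}
\newcommand{\fimp}{\trianglelefteq}
\newcommand{\bel}{\sqsubseteq}

\title{Exact Congruence Conditions for Quantitative Logics\\ of Effectful Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of quantitative modalities determines a behavioural equivalence on
call-by-push-value programs with general recursion and algebraic effects.
Voorneveld proved that it is a congruence when the modalities are leaf-monotone,
Scott continuous and decomposable. We remove the first hypothesis and replace the
other two by exact conditions. For an arbitrary set of modalities, the equivalence
is a congruence satisfying a rule of recursion induction if and only if two
conditions on effect trees hold: an equational form of decomposability, and a
property of recursive equations which we call reciprocity. For continuous
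modalities, equational decomposability alone is necessary and sufficient for
congruence. There are corresponding results for the positive preorder. Sufficiency
holds in the original language, while necessity is proved in its extensions by
oracles. The results cover non-monotone modalities and any mixture of least and
greatest fixed point modalities, and the proof uses neither relators nor Howe's method.
\end{abstract}

\section{Introduction}

One can compare two effectful programs by comparing the degrees to which they
satisfy the formulas of a logic. In Voorneveld's framework \cite{V19}, a computation
evaluates to a tree of effect operations, and \emph{quantitative modalities} turn
such trees into truth values. This gives a behavioural equivalence $\equiv$ and,
if negation is left out, a preorder $\bel^+$. To reason about programs part by part,
we need these relations to be \emph{compatible}, that is, preserved by all term
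constructors. The main theorem of \cite{V19}, Theorem~4.12 there, proves this for
decomposable sets of leaf-monotone and Scott tree continuous modalities. It
generalises the Boolean-valued theorem of Simpson and Voorneveld \cite{SV}.

Hypotheses of this kind recur in the generic congruence theorems that we know of.
Dal Lago, Gavazzo and Levy \cite{DGL} use a relator compatible with limits of chains,
and Urbat's fibrational theorem \cite{Urbat} assumes monotonicity and continuity too.
All of these results are sufficient conditions, proved by Howe's method \cite{Howe}.
The hypotheses are real restrictions. Countable demonic choice and partial
correctness are not continuous, and some notions of behaviour admit no suitable
relator \cite{GHNSW}. Particular non-continuous effects have been treated
separately: countable choice by Lassen and Pitcher \cite{LP}, and its combination
with probability, using logical relations, by Aguirre and Birkedal \cite{AB}. Veltri
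and Voorneveld \cite{VV} introduce inductive and coinductive predicate liftings and
study how they behave under sequencing.

This paper determines which hypotheses are needed. The main contribution is
Theorem~\ref{thm:main}, which assumes nothing about the modalities. It says that
$\equiv$ is compatible and satisfies \emph{recursion induction} exactly when the
modalities are \emph{equationally decomposable} and \emph{equationally reciprocal}.
Recursion induction identifies two recursive programs if each satisfies the
defining equation of the other. Reciprocity is the same statement for systems of
equations between trees. The theorem has a counterpart for $\bel^+$, and it leads to
the following results.
\begin{itemize}
\item For Scott continuous modalities, $\equiv$ is compatible if and only if the
modalities are equationally decomposable. In particular, leaf-monotonicity can be
deleted from the theorem of \cite{V19} for $\equiv$. For $\bel^+$, leaf-monotonicity
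and decomposability are both necessary, except in a degenerate case where $\bel^+$
equals $\equiv$ (Corollary~\ref{cor:cont}).
\item Both relations are compatible for any set of least and greatest fixed point
modalities, continuous or not (Corollary~\ref{cor:ind}).
\item A two-valued Eilenberg--Moore algebra gives a congruence if and only if it
is a least or a greatest fixed point modality (Theorem~\ref{thm:bool}).
\end{itemize}
Conditions on modalities speak about all trees, whereas programs only generate
computable ones. The necessity statements therefore refer to the language extended
with oracles. The sufficiency statements hold with or without them.

We do not obtain a condition on trees which characterises compatibility alone, without
recursion induction, for completely arbitrary modalities. We do refute the three
natural candidates. Decomposability is not sufficient, it is still not sufficient
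when loops are known to respect equivalence, and reciprocity is not necessary.

The proof is an induction on types. Its central step follows the occurrences of a
variable during evaluation, as in Milner's context lemma \cite{Milner} and the CIU
theorem of Mason and Talcott \cite{MT}, with a two-sided form of Park's fixed point
induction \cite{Park} in place of induction on the length of a computation. The name
recursion induction is borrowed from McCarthy \cite{McCarthy}.

Sections~\ref{sec:op} and~\ref{sec:logic} recall the language and the logic.
Section~\ref{sec:equiv} states the main theorem and applies it to examples.
Sections~\ref{sec:suff} and~\ref{sec:nec} prove its two directions.
Section~\ref{sec:alone} studies compatibility on its own, and Section~\ref{sec:disc}
lists some remaining questions.

\section{Operational semantics}\label{sec:op}

\subsection{The language}
We work with the simply-typed call-by-push-value \cite{CBPV} language of \cite{V19}.
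With $J$ ranging over finite sets, its value types and computation types are
\[
A,B ::= \tU C \mid \tI \mid \tN \mid \Sigma_{j\in J}A_j \mid A\times B,
\qquad
C,D ::= \tF A \mid A\to C \mid \Pi_{j\in J}C_j .
\]
Values are variables, $*$, $\mathsf{Z}$, $\mathsf{S}(V)$, $\thunk{M}$, injections
$(j,V)$ and pairs $(V,W)$. Computations are $\ret{V}$, $M\tto x.\,N$, $\force{V}$,
$\lambda x.\,M$, $M\cdot V$, tuples $\langle M_j\mid j\in J\rangle$, projections
$M\cdot j$, $\mathsf{let}$, case analysis on numbers, injections and pairs, and
$\fix{M}:C$ for $M:\tU C\to C$. Variables have value types. A countable signature
$\Sigma$ supplies effect operations of arities $\alpha^n\to\alpha$,
$\tN\times\alpha^n\to\alpha$ and $\alpha^{\tN}\to\alpha$, available at every
computation type. We write $\overline n$ for numerals and $\Terms(A)$ for the
countable set of closed values of type $A$.

\subsection{Trees and systems}
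Let $TX$ be the set of possibly infinite trees whose nodes are effect operations
(with their numerical parameter, if any) and whose leaves are $\bot$ or elements of
$X$. This is a monad $(T,\eta,\mu)$. We write $h^*t$ for the relabelling of leaves
along $h:X\to Y$, and $t[\sigma]:=\mu(\sigma^*t)$ for substitution along
$\sigma:X\to TY$. The order $t\le r$, meaning that $t$ is obtained by replacing
subtrees of $r$ with $\bot$, is $\omega$-complete, and substitution is continuous.

A \emph{system over $Y$} is a map $f:I\to T(I+Y)$, where $I$ is a countable set of
\emph{variables}. Leaves in $Y$ are called \emph{exits}. For $\sigma:I\to TY$, let
$f[\sigma]:I\to TY$ be the result of substituting $\sigma$ for the variables in each
$f(i)$, and let $f^n[-]$ be the $n$-th iterate of this operation. The least solution
of $\sigma=f[\sigma]$ is $f^\dagger:=\bigsqcup_n f^n[\bot]$. Forming $f^\dagger$
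commutes with substitution at the exits. Relations between families of trees are
read pointwise.

\subsection{Evaluation and oracles}
An \emph{oracle} is any function $o:\Nat^k\to T\Nat$, with $k\geq0$. Adding it to the
language gives computations $o(V_1,\dots,V_k):\tF\tN$ for $V_i:\tN$. An \emph{oracle
extension} adds countably many oracles, possibly none. All definitions below are
relative to a given oracle extension.

A \emph{stack} $S$ is a context $S\{-\}$ built from $(-)\tto x.\,N$, $(-)\cdot V$ and
$(-)\cdot j$. It is a \emph{frame} if it uses only the last two. Let
$\rightsquigarrow$ consist of the $\beta$-rules and
$\fix{M}\rightsquigarrow M\cdot\thunk{\fix{M}}$. The trees $|P|\in T(\Terms(B))$ of
the closed terms $P:\tF B$ are the least solution of the system
\begin{align*}
|\ret{V}|&=\eta(V), &
|S\{M\}|&=|S\{M'\}|\quad\text{if }M\rightsquigarrow M',\\
|S\{\op(M_1,\dots,M_n)\}|&=\op(|S\{M_1\}|,\dots,|S\{M_n\}|), &
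|S\{o(\overline{n}_1,\dots,\overline{n}_k)\}|&=o(n_1,\dots,n_k)[m\mapsto|S\{\ret{\overline m}\}|],
\end{align*}
with analogous equations for the other two arities. We write $|P|_n$ for the $n$-th
approximation. Without oracles these are the trees of \cite{V19}; we have only
omitted the silent steps that push onto the stack. For closed $M:\tF A$ and a closed
stack $S$ we have
\begin{equation}\label{eq:seq}
|S\{M\}|=|M|\,[V\mapsto|S\{\ret{V}\}|].
\end{equation}
Both inequalities follow by induction on approximations, since $M$ and $S\{M\}$ take
the same steps until $M$ returns.

\section{Quantitative logic}\label{sec:logic}

\subsection{Modalities and formulas}
Fix a complete lattice $(\A,\fimp)$ with an order-reversing involution and with top
$\True$ different from bottom $\False$. A \emph{modality} is any function
$q:T\A\to\A$. Fix a set $\Q$ of modalities.

We recall the formulas of \cite{V19}, with their values $(P\models\phi)\in\A$. The
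formula $\{n\}$ is $\True$ on $\overline n$ and $\False$ on other numerals. The formula
$(j,\phi)$ evaluates $\phi$ under the tag $j$ and is $\False$ on other tags. The
formulas $\pi_1\phi$, $\pi_2\phi$, $\langle\phi\rangle$, $(V\mapsto\phi)$ and
$(j\mapsto\phi)$ evaluate $\phi$ after taking a component, forcing, applying to the
closed value $V$, and projecting. At a producer type $\tF A$, each $q\in\Q$ gives
\[
(M\models q(\phi)) := q\big((V\mapsto(V\models\phi))^*\,|M|\big).
\]
Every type also has countable joins and meets, negation, constants $\kappa_a$, and
thresholds $\phi_{\trianglerighteq a}$, which are $\True$ if the value of $\phi$ is at
least $a$ and $\False$ otherwise.

Closed terms satisfy $P\equiv R$ if all formulas take the same value on them. They
satisfy $P\bel^+R$ if $(P\models\phi)\fimp(R\models\phi)$ for all $\phi$ without
negation. Open terms are related if they are related under every closing substitution.

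\subsection{Comparing trees}
We treat the two relations together by means of the following convention.
\begin{itemize}
\item In the \emph{positive case}, $\lesssim$ is the order $\fimp$ on $\A$, and $\bel$ is $\bel^+$.
\item In the \emph{general case}, $\lesssim$ is equality on $\A$, $\bel$ is $\equiv$, and
every preorder considered is an equivalence relation.
\end{itemize}

\begin{definition}
A \emph{valuation} on a preordered set $X$ is a monotone map $h:X\to(\A,\lesssim)$.
For $t,r\in TX$, put $t\preceq r$ if $q(h^*t)\lesssim q(h^*r)$ for all $q\in\Q$ and all
valuations $h$. In the general case we also write $t\approx r$.
\end{definition}

We always preorder $\A$ by $\lesssim$, sets of trees by $\preceq$, sets of closed
values by $\bel$, and $\Nat$ by equality. In the positive case, $\preceq$ on $T\A$ and on
$TT\A$ are the two tree preorders of \cite[Section~4.1]{V19}.

\begin{lemma}\label{lem:fun}
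If $k:X\to X'$ is monotone, so is $k^*$. If $k$ also reflects the preorder, so does
$k^*$. Moreover, $t\preceq r$ in $TX$ if and only if $h^*t\preceq h^*r$ in $T\A$ for all
valuations $h$.
\end{lemma}
\begin{proof}
A valuation composed with $k$ is a valuation. If $k$ reflects the preorder, every
valuation $h$ on $X$ equals $h'\circ k$ for the valuation
$h'(y):=\sup\{h(x)\mid k(x)\text{ is below }y\}$. The last claim follows from the first
and the fact that the identity on $\A$ is a valuation.
\end{proof}

\section{Behavioural equivalence}\label{sec:equiv}

The next lemma is essentially Lemmas 4.3, 4.4 and 5.4 of \cite{V19}. We include the
argument to show that it needs no assumption on $\Q$.

\begin{lemma}\label{lem:char}
On closed terms, $\bel$ is equality at $\tI$ and $\tN$. It compares pairs
componentwise, and injections by equality of tags and $\bel$ on contents. It compares
thunks by forcing, and functions and tuples by applying them to all closed arguments
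and indices. At producer types, $M\bel N$ if and only if $|M|\preceq|N|$.
\end{lemma}
\begin{proof}
The connectives shared by all types preserve $\lesssim$, so only the type-specific
formulas matter. This gives every clause but the last. For that one, each formula at
type $A$ defines a valuation on $\Terms(A)$, and we show the converse. Whenever
$V\not\bel W$, choose $\psi$ with $a:=(V\models\psi)\not\fimp(W\models\psi)$, using
negation if necessary in the general case. Let $\chi_V$ be the meet, over all such $W$,
of the formulas $\psi_{\trianglerighteq a}$. It is $\True$ on the values above $V$ and
$\False$ on the rest. A valuation $h$ is then defined by
$\bigvee_V(\kappa_{h(V)}\wedge\chi_V)$.
\end{proof}

Consequently, closed computations satisfy $M\bel N$ exactly when
$|S\{M\}|\preceq|S\{N\}|$ for all closed frames $S$ leading to a producer type. In
particular, a closed computation and its reduct are related in both directions.

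\subsection{Congruence properties}

\begin{definition}\label{def:props}
The set $\Q$ is
\begin{enumerate}
\item \emph{monotone} if $q(t)\lesssim q(r)$ whenever $q\in\Q$ and $r$ arises from
$t\in T\A$ by replacing leaves $a\in\A$ with leaves $b$ such that $a\lesssim b$;
\item \emph{decomposable} if $t\preceq r$ in $TT\A$ implies $\mu t\preceq\mu r$;
\item \emph{reciprocal} if, for all systems $f,g$ over $\A$ with the same variables,
\[
f[g^\dagger]\preceq g^\dagger\ \text{ and }\ f^\dagger\preceq g[f^\dagger]
\quad\Longrightarrow\quad f^\dagger\preceq g^\dagger .
\]
\end{enumerate}
\end{definition}

In the positive case, the first two properties are precisely leaf-monotonicity and
decomposability from \cite{V19}. In the general case the first property always holds,
and we call the others \emph{equational} decomposability and reciprocity.

\begin{definition}
The relation $\bel$ satisfies \emph{recursion induction} if, for all closed
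$M,N:\tU C\to C$,
\[
M\cdot\thunk{\fix{N}}\bel\fix{N}\ \text{ and }\ \fix{M}\bel N\cdot\thunk{\fix{M}}
\quad\Longrightarrow\quad\fix{M}\bel\fix{N}.
\]
\end{definition}

Call $\Q$ \emph{symmetric} if the positive relation $\preceq$ on $T\Nat$ is symmetric,
and so equal to $\approx$. Then $\bel^+$ coincides with $\equiv$, by induction on types
using Lemmas~\ref{lem:fun} and~\ref{lem:char}. Thus a symmetric $\Q$ is fully covered by
the general case.

\begin{theorem}\label{thm:main}
Let $\Q$ be any set of modalities. Consider the general case, or the positive case
with $\Q$ not symmetric. The following are equivalent.
\begin{enumerate}
\item $\Q$ is monotone, decomposable and reciprocal.
\item In every oracle extension, $\bel$ is compatible and satisfies recursion induction.
\end{enumerate}
Compatibility in every oracle extension already implies that $\Q$ is monotone and
decomposable. The implication from 1 to 2 also holds in the positive case for
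symmetric $\Q$.
\end{theorem}

The proof occupies Sections~\ref{sec:suff} and~\ref{sec:nec}. First we put the
properties in the form in which they are used.

\begin{lemma}\label{lem:bind}
Let $\Q$ be monotone and decomposable, let $X,Y$ be preordered sets, and let
$t,r\in TX$ and $\sigma,\tau:X\to TY$.
\begin{enumerate}
\item $\eta:Y\to TY$ is monotone.
\item If $\sigma\preceq\tau$, then $t[\sigma]\preceq t[\tau]$.
\item If $t\preceq r$ and $\sigma$ is monotone, then $t[\sigma]\preceq r[\sigma]$.
\item If $\Q$ is reciprocal, the defining implication holds for systems over $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Relabelling along a valuation commutes with $\eta$, substitution and least solutions.
So by Lemma~\ref{lem:fun} we may take $Y=\A$. Now 1 follows from monotonicity and 4 is
immediate. In 2, monotonicity gives $\sigma^*t\preceq\tau^*t$. In 3,
Lemma~\ref{lem:fun} gives $\sigma^*t\preceq\sigma^*r$. In both we conclude by applying $\mu$.
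\end{proof}

\subsection{Continuous modalities}
A modality is \emph{Scott tree continuous} if $q(\bigsqcup_nt_n)=\sup_nq(t_n)$ for
every $\le$-chain.

\begin{corollary}\label{cor:cont}
Suppose all modalities in $\Q$ are Scott tree continuous.
\begin{enumerate}
\item $\equiv$ is compatible in every oracle extension if and only if $\Q$ is
equationally decomposable. This holds if $\Q$ is decomposable in the sense of
\cite{V19}, whether or not it is leaf-monotone.
\item If $\Q$ is not symmetric, $\bel^+$ is compatible in every oracle extension if and
only if $\Q$ is leaf-monotone and decomposable in the sense of \cite{V19}.
\end{enumerate}
\end{corollary}
\begin{proof}
For the two equivalences it suffices to show that a monotone and decomposable $\Q$ is
reciprocal. Assume $f[g^\dagger]\preceq g^\dagger$. By Lemma~\ref{lem:bind}(2),
$f^n[g^\dagger]\preceq g^\dagger$ for all $n$. Continuity implies that each $q$ preserves
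the tree order, so for every valuation $h$ and variable $i$,
\[
q\big(h^*f^n[\bot](i)\big)\fimp q\big(h^*f^n[g^\dagger](i)\big)\fimp q\big(h^*g^\dagger(i)\big).
\]
Taking the supremum gives $q(h^*f^\dagger(i))\fimp q(h^*g^\dagger(i))$. In the general
case, the second premise of reciprocity gives the reverse inequality in the same way.

Now let $\Q$ be decomposable in the positive case. Let $t\approx r$ in $TT\A$, and let
$h:\A\to\A$ be any map. If $H$ is a positive valuation on $T\A$, then $H\circ h^*$ is
constant on $\approx$-classes. Hence $h^{**}t$ and $h^{**}r$ are positively related in
both directions, and therefore so are $h^*\mu t$ and $h^*\mu r$. This shows
$\mu t\approx\mu r$.
\end{proof}

As in \cite{V19}, call $q$ \emph{sequential} if $q(\mu t)=q(q^*t)$ for all $t\in TT\A$.
A set of sequential modalities is decomposable in both cases, because
$q(h^*\mu t)=q((q\circ h^*)^*t)$ and $q\circ h^*$ is a valuation on $T\A$.

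\begin{example}[Detecting disagreement]
Take two errors $\mathsf e_0,\mathsf e_1$ and a binary operation $\clash$. Let
$\A=\mathcal P(\{0,1\})$, with the flat subdomain $\mathbb D=\{\emptyset,\{0\},\{1\}\}$.
Interpret $\mathsf e_i$ as $\{i\}$. Let $\clash(a,b)$ be $\{0\}$ if $a,b$ are the two
different singletons, and $\emptyset$ otherwise. This is monotone on $\mathbb D$. Let
$q(t)$ be the continuous evaluation of $t$ in $\mathbb D$, reading $\bot$ and $\{0,1\}$ as
$\emptyset$. Then $q$ is Scott tree continuous and sequential, so $\equiv$ is a
congruence. For a divergent term $\Omega$ we have
\[
\clash(\ret{\overline0},\ret{\overline0})\equiv\Omega\not\equiv\clash(\ret{\overline0},\ret{\overline1}).
\]
No set of leaf-monotone modalities, over any lattice, induces this equivalence. For
such a modality $p$, the equation forces $p(\clash(a,a))=p(\bot)$ for all $a$. Since
$p(\clash(a,b))$ lies between $p(\clash(\False,\False))$ and $p(\clash(\True,\True))$, it
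would equal $p(\bot)$ too.
\end{example}

\subsection{Inductive and coinductive modalities}
An \emph{algebra} is a sequential modality with $q(\eta(a))=a$, that is, an
Eilenberg--Moore algebra of $T$ (compare \cite{V20}). Given an algebra $q$, a system $f$
over $\A$ induces the map $\hat f:\A^I\to\A^I$ with $\hat f(y):=q\circ f[\eta\circ y]$.
The algebra laws give $q\circ f[\sigma]=\hat f(q\circ\sigma)$, so $q\circ f^\dagger$ is a
fixed point of $\hat f$. A leaf-monotone algebra is \emph{inductive} if this is always
the least fixed point, and \emph{coinductive} if it is always the greatest.

\begin{corollary}\label{cor:ind}
If each modality in $\Q$ is an inductive or a coinductive algebra, then $\equiv$ and
$\bel^+$ are compatible in every oracle extension.
\end{corollary}
\begin{proof}
Only reciprocity remains to be checked. Fix $q$ and a valuation, and relabel the exits
of $f$ and $g$ along it. The premises give
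$\hat f(q\circ g^\dagger)\fimp q\circ g^\dagger$ and
$q\circ f^\dagger\fimp\hat g(q\circ f^\dagger)$. By the Knaster--Tarski theorem,
$q\circ f^\dagger\fimp q\circ g^\dagger$ follows from the first if $q$ is inductive, and
from the second if $q$ is coinductive. In the general case the premises are symmetric
in $f$ and $g$, so we get equality.
\end{proof}

Such modalities exist for all monotone interpretations of the operations. They are
quantitative relatives of the predicate liftings of \cite{VV}.

\begin{lemma}\label{lem:exist}
Interpret each node label $\op$ as a monotone operation on $\A$. The least $q$ with
$q(\bot)=\False$, $q(\eta(a))=a$ and $q(\op(t_0,t_1,\dots))=\op(q(t_0),q(t_1),\dots)$ is an
inductive algebra. Dually, the greatest solution with $q(\bot)=\True$ is a coinductive
algebra.
\end{lemma}
\begin{proof}
Let $q_\alpha$ be the transfinite approximations of $q$ from below. Induction on
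$\alpha$, with cases on the root of $t$, gives $q_\alpha(t)\fimp q(r)$ when $r$ is obtained
by raising leaves of $t$. For $t\in TT\A$ it gives $q_\alpha(\mu t)\fimp q(q^*t)$ and
$q_\alpha(q^*t)\fimp q(\mu t)$. So $q$ is a leaf-monotone algebra.

Suppose $\hat f(y)\fimp y$. We show $q_\alpha(t[f^\dagger])\fimp q(t[\eta\circ y])$ for all
$t\in T(I+\A)$, by induction on $\alpha$. Zero and limit stages are clear, and so is the
successor stage when $t$ is not a variable. If $t$ is a variable $i$, follow $f$ from $i$
for as long as it returns a bare variable. Along this sequence $f^\dagger$ is constant
and $y$ does not increase. If the sequence is infinite, $f^\dagger(i)=\bot$. Otherwise it
ends at some $j$ for which $f(j)$ is not a variable, and
$q_\alpha(f^\dagger(i))=q_\alpha(f(j)[f^\dagger])\fimp\hat f(y)(j)\fimp y(j)\fimp y(i)$.
\end{proof}

\begin{example}[Probability with countable nondeterminism]
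Take $\A=[0,1]$, interpret $\mathsf{por}:\alpha^2\to\alpha$ as the average, and interpret
$\mathsf{choose}:\alpha^{\tN}\to\alpha$ as either supremum or infimum.
Lemma~\ref{lem:exist} gives four modalities: the best and worst expectations, for total
and for partial correctness. Any selection of them makes $\equiv$ and $\bel^+$
compatible. The coinductive ones are not Scott tree continuous, as they send $\bot$ to
$1$. Neither is the inductive one with infima, which gives $\mathsf{choose}(1,1,\dots)$
the value $1$ and all its finite prunings the value $0$.
\end{example}

\section{Congruence by induction on types}\label{sec:suff}

In this section $\Q$ is monotone, decomposable and reciprocal, and we fix an oracle
extension. We abbreviate $P[V/x]$ to $P[V]$. Call a value type $A$ \emph{substitutive}
if, for closed values of type $A$, $V\bel W$ implies $P[V]\bel P[W]$ for every term
$x:A\vdash P$, of any value or computation type.

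\begin{lemma}\label{lem:stack}
Suppose all value types occurring in $C$ are substitutive. If $M\bel N$ are closed of
type $C$, then $|S\{M\}|\preceq|S\{N\}|$ for every closed stack $S$ from $C$ to a
producer type.
\end{lemma}
\begin{proof}
Write $S\{-\}=S_1\{S_0\{-\}\}$, where $S_0$ is a frame of maximal length. Then $S_0$ leads
from $C$ to a type $\tF A$ with $A$ occurring in $C$, and $|S_0\{M\}|\preceq|S_0\{N\}|$.
The map $L\mapsto|S_1\{\ret{L}\}|$ on $\Terms(A)$ is monotone, as $A$ is substitutive.
Apply \eqref{eq:seq} and Lemma~\ref{lem:bind}(3).
\end{proof}

Say that a closed value $V:\tU C$ \emph{unfolds to} a term $x:\tU C\vdash M:C$ if
$\force{V}$ reduces to $M[V]$ in one or more steps. For closed $M$, the value $\thunk{M}$
unfolds to $M$, and $\thunk{\fix{M}}$ unfolds to $M\cdot x$.

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose all value types occurring in $C$ are substitutive. Let $V,W:\tU C$ unfold to $M$
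and $N$ respectively, and suppose $M[Z]\bel N[Z]$ for $Z=V$ and for $Z=W$. Then
$P[V]\bel P[W]$ for every term $x:\tU C\vdash P$.
\end{lemma}
\begin{proof}
We use induction on the type of $P$, for all $V,W,M,N$ at once, together with
Lemma~\ref{lem:char}. The only free variable has a thunk type. So a value of type $\tI$
or $\tN$ is closed, and a value of sum or pair type is an injection or a pair, to whose
components the induction hypothesis applies. At thunk, function and tuple types, apply
the induction hypothesis to $\force{P}$, to $P\cdot L$ with $L$ closed, and to $P\cdot j$.

It remains to treat a type $\tF B$. Let $I$ be the countable set of all terms
$x:\tU C\vdash P:\tF B$. By the remark on values just made, evaluation can get stuck on
$x$ only by forcing it. So each $P\in I$ is of one of three kinds:
\begin{enumerate}
\item[(i)] $P=\ret{L}$;
\item[(ii)] $P=S\{\force{x}\}$, where $x$ may also occur in $S$;
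\item[(iii)] the next step of $P$ is a reduction, an operation or an oracle call that does
not depend on $x$. That is, there is $d(P)\in TI$ such that, for every closed $Z$, the
defining equation of $|P[Z]|$ is $|P[Z]|=d(P)[P'\mapsto|P'[Z]|]$.
\end{enumerate}
Define systems $f,g$ over $\Terms(B)$, with variables $I$, as follows.
\[
\begin{array}{c|ccc}
 & \text{(i)} & \text{(ii)} & \text{(iii)}\\\hline
f(P) & \text{the exit }L[V] & \text{the variable }S\{M\} & d(P)\\
g(P) & \text{the exit }L[W] & \text{the variable }S\{N\} & d(P)
\end{array}
\]
The family $P\mapsto|P[V]|$ solves $f$, so $f^\dagger(P)\le|P[V]|$. Each step of $f$
accounts for at least one evaluation step, so $|P[V]|_n\le f^\dagger(P)$ by induction on
$n$. Hence $f^\dagger(P)=|P[V]|$, and likewise $g^\dagger(P)=|P[W]|$.

We check the two premises of reciprocity at each $P$. For kind (iii) both are equalities.
For kind (i) both read $\eta(L[V])\preceq\eta(L[W])$, which follows from the induction
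hypothesis at $B$ and Lemma~\ref{lem:bind}(1). For kind (ii), Lemma~\ref{lem:stack} gives
\begin{align*}
f[g^\dagger](P)&=|S[W]\{M[W]\}|\preceq|S[W]\{N[W]\}|=g^\dagger(P),\\
f^\dagger(P)&=|S[V]\{M[V]\}|\preceq|S[V]\{N[V]\}|=g[f^\dagger](P).
\end{align*}
By Lemma~\ref{lem:bind}(4), $f^\dagger\preceq g^\dagger$. This says that $P[V]\bel P[W]$.
\end{proof}

\begin{proposition}\label{prop:subst}
Every value type is substitutive.
\end{proposition}
\begin{proof}
Use induction on the type. At $\tI$ and $\tN$, related values are equal. For injections
$(j,V)\bel(j,W)$, apply the induction hypothesis to $P[(j,y)/x]$. For pairs, do the same
with one component at a time and use transitivity. For $\thunk{M}\bel\thunk{N}$ we have
$M\bel N$ with $M,N$ closed, so the Key Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1 implies 2]
Given closed $M,N:\tU C\to C$, put $V=\thunk{\fix{M}}$ and $W=\thunk{\fix{N}}$. Up to one
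reduction step, the premises of recursion induction are $M\cdot W\bel N\cdot W$ and
$M\cdot V\bel N\cdot V$. The Key Lemma with $P=\force{x}$ gives $\fix{M}\bel\fix{N}$.

For compatibility, apply a closing substitution and consider each constructor.
\begin{itemize}
\item For $\mathsf{fix}$, if $M\bel N$ then $M\cdot Z\bel N\cdot Z$ for all closed $Z$, and
the Key Lemma applies as above.
\item Value constructors, $\mathsf{force}$, projections and oracle calls are handled by
Lemma~\ref{lem:char}. So are abstractions and tuples, after applying them and reducing once.
\item For $\mathsf{return}$, use Proposition~\ref{prop:subst}. For application, it gives
$M\cdot V\bel M'\cdot V\bel M'\cdot V'$.
\item For $\mathsf{let}$ and case analysis, the two terms reduce to $K[\vec L]$ and
$K'[\vec L']$, where $K\bel K'$ are corresponding branches and $\vec L\bel\vec L'$. Then
$K[\vec L]\bel K'[\vec L]\bel K'[\vec L']$ by Proposition~\ref{prop:subst}.
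\item For an effect operation in a frame, the two trees have the same root and related
subtrees. Apply Lemma~\ref{lem:bind}(2).
\item For sequencing in a frame $S$, equation \eqref{eq:seq} gives
$|S\{M\tto y.\,K\}|=|M|[L\mapsto|S\{K[L/y]\}|]$. Replace $K$ by $K'$ using
Lemma~\ref{lem:bind}(2). Then replace $M$ by $M'$ using Lemma~\ref{lem:bind}(3), whose
monotonicity assumption is Proposition~\ref{prop:subst}.\qedhere
\end{itemize}
\end{proof}

\section{Necessity}\label{sec:nec}

To recover the properties of $\Q$ from those of $\bel$, we encode truth values as programs.
If $\approx$ relates all trees in $T\Nat$, then every modality is constant and the three
properties hold trivially. Otherwise, under the assumptions of Theorem~\ref{thm:main},
we can fix $t_0,t_1\in T\Nat$ with $t_1\not\preceq t_0$ and, in the positive case,
$t_0\preceq t_1$.

Let $Y\subseteq\A$ be countable and nonempty, with a surjection $c:\Nat\to Y$. For
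$\alpha:\Nat\to Y$, define an oracle and an open value of type $B:=\tU(\tN\to\tF\tN)$ by
\[
o_\alpha(n,k):=\begin{cases}t_1&\text{if }c(k)\lesssim\alpha(n),\\ t_0&\text{otherwise,}\end{cases}
\qquad\quad
n:\tN\vdash V_\alpha:=\thunk{\lambda k.\,o_\alpha(n,k)}.
\]
By Lemma~\ref{lem:char}, $V_\alpha[\overline n]\bel V_\beta[\overline m]$ if and only if
$\alpha(n)\lesssim\beta(m)$. Say that a closed term $M:\tF B$ \emph{represents} $t\in TY$ if
the leaves of $|M|$ other than $\bot$ have the form $V_\alpha[\overline n]$, and replacing
them by $\alpha(n)$ gives $t$. By Lemmas~\ref{lem:fun} and~\ref{lem:char},
\begin{equation}\label{eq:rep}
\text{if $M$ represents $t$ and $N$ represents $r$, then}\quad M\bel N\iff t\preceq r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, remaining claims]
In each part, $Y$ contains the countably many truth values involved, and we work in the
extension by the oracles mentioned. The first two parts use only compatibility.

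\emph{Monotonicity.} If $r$ arises from $t$ by raising leaves, then $t=\alpha^*s$ and
$r=\beta^*s$ for some $s\in T\Nat$ and $\alpha\lesssim\beta$. Regard $s$ as an oracle without
arguments. Since $V_\alpha\bel V_\beta$, compatibility gives
$s\tto n.\,\ret{V_\alpha}\bel s\tto n.\,\ret{V_\beta}$. By \eqref{eq:rep}, $t\preceq r$, and so
$q(t)\lesssim q(r)$.

\emph{Decomposability.} Let $t\preceq r$ in $TT\A$. Write $t=u^*s$ and $r=u^*s'$ with
$s,s'\in T\Nat$ and $u:\Nat\to TY$. Choose an oracle $o$ with $c^*o(m)=u(m)$, and put
\[
m:\tN\vdash W:=\thunk{o(m)\tto n.\,\ret{V_c}}.
\]
By \eqref{eq:rep}, $W[\overline m]\bel W[\overline{m'}]$ if and only if $u(m)\preceq u(m')$.
So by Lemma~\ref{lem:fun}, the terms $M:=s\tto m.\,\ret{W}$ and $N:=s'\tto m.\,\ret{W}$
satisfy $M\bel N$. Compatibility gives $M\tto z.\,\force{z}\bel N\tto z.\,\force{z}$. These
terms represent $\mu t$ and $\mu r$, so $\mu t\preceq\mu r$.

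\emph{Reciprocity.} By adding dummy variables, we may assume $I=\Nat$. Encode a system $f$
over $Y$ as an oracle $o_f$, writing $2j$ for the variable $j$ and $2n+1$ for the exit $c(n)$.
Using a terminating, effect-free program for division by two, define
\begin{equation}\label{eq:Mf}
M_f:=\lambda z.\,\lambda i.\;o_f(i)\tto m.\begin{cases}\force{z}\cdot j&\text{if }m=2j,\\
\ret{V_c}&\text{if }m=2n+1,\end{cases}
\end{equation}
of type $\tU C\to C$ with $C=\tN\to\tF B$. Then $\fix{M_f}\cdot\overline i$ represents
$f^\dagger(i)$: the represented trees solve $f$, and their approximations lie below
$f^\dagger$, as in the Key Lemma. It follows that $M_f\cdot\thunk{\fix{M_g}}\cdot\overline i$
represents $f[g^\dagger](i)$. By \eqref{eq:rep}, recursion induction for $M_f,M_g$ is exactly
reciprocity for $f,g$.
\end{proof}

\section{Compatibility without recursion induction}\label{sec:alone}

We now stay in the general case, and ask what compatibility of $\equiv$ requires by itself.
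Decomposability is not enough. The obstruction is that equivalent functions may have
inequivalent fixed points, a phenomenon that Levy \cite{Levy} exhibited for infinite traces.

\begin{example}[Infinitely many outputs]\label{ex:buchi}
Take one unary operation $a$ and the Booleans $\B$. Let $q(t)=\True$ if $t$ is the infinite
tree $a^\omega$ or ends in the leaf $\True$. This is a leaf-monotone algebra, so $\{q\}$ is
decomposable. As $q(a(t))=q(t)$, the terms $\lambda x.\,a(\force{x})$ and
$\lambda x.\,\force{x}$ of type $\tU\tF\tI\to\tF\tI$ are equivalent. Their fixed points have
the trees $a^\omega$ and $\bot$, which $q$ separates.
\end{example}

The example suggests a further condition. Call $\Q$ \emph{loop-extensional} if, for systems
$f,g$ over a nonempty countable discrete set $Y$, we have $f^\dagger\approx g^\dagger$ whenever
$f[\sigma]\approx g[\sigma]$ for all $\sigma:I\to TY$.

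\begin{lemma}\label{lem:loop}
If $\equiv$ is compatible in every oracle extension, then $\Q$ is loop-extensional.
\end{lemma}
\begin{proof}
Identify $Y$ with $\Terms(B)$, where $B$ is $\tN$ or a finite sum of copies of $\tI$. Define
$M_f$ as in \eqref{eq:Mf}, but returning the exits themselves. For closed $Z$, the tree of
$M_f\cdot Z\cdot\overline i$ is $f[\sigma](i)$ with $\sigma(j)=|\force{Z}\cdot\overline j|$.
So the hypothesis gives $M_f\equiv M_g$, and hence $\fix{M_f}\equiv\fix{M_g}$.
\end{proof}

\subsection{Two truth values}
For a single Boolean algebra, this necessary condition leads to a complete classification.

\begin{theorem}\label{thm:bool}
Let $\Q=\{q\}$, where $q:T\B\to\B$ is an algebra. Then $\equiv$ is compatible in every oracle
extension if and only if $q$ is inductive or coinductive.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:ind}. For the other, first note that $q$ is leaf-monotone.
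Otherwise some system $f$ with one variable would have negation as $\hat f$, which has no
fixed point. By exchanging the truth values we may assume $q(\bot)=\False$, and we prove that
$q$ is inductive. We begin with the following claim about systems over $\B$:
\begin{equation}\label{eq:star}
\hat f=\hat g\quad\Longrightarrow\quad q\circ f^\dagger=q\circ g^\dagger.
\end{equation}
Replace each exit $\False$ by $\bot$. If some $s\in T\emptyset$ has $q(s)=\True$, replace each
exit $\True$ by $s$. Otherwise replace it by the exit $*$. We obtain systems $f',g'$ over
$\{*\}$. Let $\sigma:I\to T\{*\}$, and let $h$ be a valuation. If $s$ exists or $h(*)=\True$,
then $q\circ h^*\circ f'[\sigma]=\hat f(q\circ h^*\circ\sigma)$, and similarly for $g$. In the
remaining case $q\circ h^*$ is constantly $\False$. So $f'[\sigma]\approx g'[\sigma]$, and
Lemma~\ref{lem:loop} gives $f'^\dagger\approx g'^\dagger$. Taking $h(*)=\True$ proves
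\eqref{eq:star}.

Now suppose $\hat f(y)\fimp y$. We must show that $q(f^\dagger(i))=\False$ whenever
$y(i)=\False$. Delete the variables $j$ with $y(j)=\True$, replacing their occurrences by the
exit $\True$. The old least solution is obtained from the new one by substituting trees for
some of these exits, so this change can only raise $q\circ f^\dagger$. We may therefore assume
that $\hat f$ fixes the constant tuple $\False$. If a component of $\hat f$ is constantly
$\False$, then by \eqref{eq:star} we can replace that $f(i)$ by $\bot$. We can then replace it
by the variable $i$, which leaves $f^\dagger$ unchanged. Thus we may assume that $\hat f$ fixes
both constant tuples, and we must show that $q\circ f^\dagger$ is constantly $\False$.

Choose $e:\Nat\to I$ taking each value infinitely often. Define systems $f_1,f_2$ with
variables $\Nat\times I$ as follows. If $e(n)=i$, both $f_1(n,i)$ and $f_2(n,i)$ are $f(i)$
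with each variable $j$ renamed to $(n+1,j)$. If $e(n)\ne i$, then $f_1(n,i)$ is the variable
$(n+1,i)$, and $f_2(n,i)$ is $f(e(n))$ with every variable renamed to $(n+1,i)$. Define also
$f_3,f_4$ with variables $\Nat$: let $f_3(n)$ be $f(e(n))$ with every variable renamed to
$n+1$, and let $f_4(n)$ be the variable $n+1$.

The system $f_1$ only inserts finite delays into $f$, so $f_1^\dagger(n,i)=f^\dagger(i)$.
Induction on approximations gives $f_2^\dagger(n,i)=f_3^\dagger(n)$, and clearly
$f_4^\dagger=\bot$. Since $\hat f$ fixes constant tuples, $\hat f_1=\hat f_2$ and
$\hat f_3=\hat f_4$. Two uses of \eqref{eq:star} give $q(f^\dagger(i))=q(\bot)=\False$.
\end{proof}

\subsection{Two separating examples}
In general, compatibility lies strictly between loop-extensionality and reciprocity. Both
examples use operations with one continuation, so that a tree is an infinite word, or a finite
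word followed by a leaf or by $\bot$.

Suppose we are given equivalence relations $\sim$ on finite words and on $T\emptyset$, such
that $u\sim v$ and $t\sim r$ imply $ut\sim vr$, for $t,r$ in either set. Take one Boolean
modality for each class in $T\emptyset$, true exactly on that class. Take one more for each
class of finite words, true exactly on the trees $u\True$ with $u$ in the class. These
modalities are leaf-monotone. They make $\approx$ agree with $\sim$ on $T\emptyset$, and they
relate $ux$ exactly to the trees $vy$ with $u\sim v$ and $y$ equivalent to $x$. Hence they are
equationally decomposable.

\begin{proposition}
There is an equationally decomposable, loop-extensional $\Q$ for which $\equiv$ is not
compatible, even without oracles.
\end{proposition}
\begin{proof}
Take operations $a,b,b':\tN\times\alpha\to\alpha$, giving letters $a_n,b_n,b'_n$. Relate two
words, finite or infinite, when:
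\begin{enumerate}
\item they agree after erasing primes;
\item wherever they differ at a letter with index $n$, there is an earlier $a_n$;
\item there are only finitely many $n$ such that $a_n$ occurs finitely often and the words
differ at infinitely many letters with index $n$.
\end{enumerate}
This is an equivalence relation preserved by concatenation. We let it relate $u\bot$ to
$v\bot$ when it relates $u$ to $v$, and take the associated $\Q$.

Suppose $f[\sigma]\approx g[\sigma]$ for all $\sigma$, with $I=\Nat$. Using $\sigma=\bot$ and
$\sigma(j)=a_j\bot$, we see that $f(i)$ and $g(i)$ have related words and end in the same way,
in particular in the same variable if any. So $f^\dagger(i)$ and $g^\dagger(i)$ are
concatenations of pairwise related blocks. Finitely many blocks give related trees. If there
are infinitely many, all blocks are finite. Then infinitely many differences with index $n$
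force infinitely many $a_n$, by condition 2, and the trees are again related. So $\Q$ is
loop-extensional.

Now let $C=\tN\to\tU\tF\tI\to\tF\tI$, and define $M:\tU C\to C$ by
\[
M:=\lambda z.\lambda n.\lambda k.\;a\Big(n,\ \force{k}\tto u.\ \force{z}\cdot\mathsf S(n)\cdot
\thunk{\force{k}\tto u.\,b(n,\ret{*})}\Big).
\]
Let $N$ be the same term with $b'$ for $b$. On closed arguments $Z,\overline n,L$, the two terms
run in lockstep. Both first emit $a_n$, and they differ only in primes on letters with index $n$.
Hence $M\equiv N$. However, $\fix{M}\cdot\overline0\cdot\thunk{\ret{*}}$ emits
$a_0\;a_1b_0\;a_2b_0b_1\;a_3b_0b_1b_2\cdots$, and the corresponding term for $N$ emits this word
with every $b$ primed. These words violate condition 3.
\end{proof}

\begin{proposition}
There is a $\Q$ which is not equationally reciprocal, although $\equiv$ is compatible in every
oracle extension.
\end{proposition}
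\begin{proof}
Take unary operations $a,c,d$. Compare finite words by equality. On $T\emptyset$, identify
$wa^n\bot$ with $w\bot$ for all $w$ and $n$, and make no further identifications. The systems
$i\mapsto a(i)$ and $i\mapsto i$ violate reciprocity, as $a\bot\approx\bot\not\approx a^\omega$.

Section~\ref{sec:suff} uses reciprocity only for producer types in the Key Lemma. Moreover,
compatibility needs that lemma only when $M[Z]\equiv N[Z]$ for \emph{all} closed $Z$. Under this
hypothesis we repeat the induction, and supply another argument for $f^\dagger(P)\approx
g^\dagger(P)$. As before $f[g^\dagger]\approx g^\dagger$, so $f^n[g^\dagger]\approx g^\dagger$ for
all $n$. Each $f(P)$ contains at most one variable, so $f$ has a unique run from $P$.

Suppose this run meets only finitely many terms of kind (ii). After these, say from step $n$
on, $f$ and $g$ agree except possibly for a final exit $L[V]\equiv L[W]$. So
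$f^\dagger(P)=f^n[f^\dagger](P)\approx f^n[g^\dagger](P)\approx g^\dagger(P)$.

Suppose it meets infinitely many. For $m\in\{c,d\}$, the values $\thunk{\fix{\lambda x.\,m(M)}}$
and $\thunk{\fix{\lambda x.\,m(N)}}$ unfold to $m(M)$ and $m(N)$, and they also satisfy the
hypothesis. Their systems $f_m,g_m$ run like $f,g$, but emit an extra letter $m$ at every term of
kind (ii). Again $f_m^n[g_m^\dagger](P)\approx g_m^\dagger(P)$ for all $n$. The relation $\approx$
preserves every prefix ending in $m$, and $f_m^\dagger(P)$ has infinitely many such prefixes. So
$f_m^\dagger(P)=g_m^\dagger(P)$. The extra letters are exactly the positions at which the words
for $m=c$ and $m=d$ differ. Deleting these positions gives $f^\dagger(P)=g^\dagger(P)$.
\end{proof}

\section{Discussions}\label{sec:disc}

The three hypotheses of \cite{V19} turn out to have different roles. Decomposability is necessary,
in its equational form for $\equiv$. Leaf-monotonicity is necessary for a non-symmetric $\bel^+$,
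and is not needed for $\equiv$. Continuity is one way of obtaining reciprocity, which is exactly
what recursion induction adds. For leaf-monotone modalities the two relations are applicative
similarity and bisimilarity \cite[Theorems 5.6 and 5.7]{V19}, so our results apply to those as well.

Johann, Simpson and Voigtl\"ander \cite{JSV} develop the theory of contextual equivalence from an
admissible and compositional preorder on trees, with no lattice of truth values.
Corollary~\ref{cor:cont} shows that closure under substitution plays the same role for the
logically defined equivalence.

Two questions remain. The first is to characterise compatibility alone for arbitrary modalities.
Section~\ref{sec:alone} shows that the answer depends on recursion at higher types and not only
on loops. We do not know whether recursion at types of some bounded order decides it. The second
concerns recursive and polymorphic types, to which the theorem of \cite{V19} is stated there to
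extend. Our proof relies on the well-foundedness of simple types and does not cover them. In
particular, we do not know whether leaf-monotonicity can be dropped in their presence.

\end{document}
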